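\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\CM}{Cohen-Macaulay}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\rt}{\rightarrow}
\newcommand{\wt}{\widetilde}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\ini}{\operatorname{in}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{s}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Rossi's bound in small characteristic]{Rossi's bound on reduction numbers in small characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose $I$ is an $\m$-primary ideal in a $d$-dimensional \CM\ local ring $(A,\m)$ which contains a field and has infinite residue field. Set $\rho = e_1(I) - e_0(I) + \ell(A/I)$. Rossi's conjecture predicts that the reduction number $r(I)$ is at most $\rho + 1$. Kumashiro proved this when the characteristic is zero or larger than $\rho$. With no assumption on the characteristic, we show that $r(I) \leq \rho + 1$ if $d \leq 4$ and that $r(I) \leq \rho + d(d+11)/2$ for every $d$. The main step is the inclusion $(a,b)^\rho I^2 \subseteq QI^{\rho+1}$, which we prove for all $a, b \in I$ and every minimal reduction $Q$ of $I$.
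\end{abstract}

\maketitle

\section*{Introduction}
Consider an $\m$-primary ideal $I$ in a \CM\ local ring $(A,\m)$ of dimension $d \geq 1$ with infinite residue field. Writing $\ell(-)$ for length, the \emph{Hilbert coefficients} $e_i(I)$ are defined by
\[
\ell(A/I^{n+1}) = \sum_{i=0}^{d}(-1)^i e_i(I)\binom{n+d-i}{d-i} \quad \text{for} \ n \gg 0.
\]
If $Q$ is a minimal reduction of $I$ then $r_Q(I)$ is the least $n$ with $I^{n+1} = QI^n$. The \emph{reduction number} $r(I)$ is the minimum of $r_Q(I)$ over all such $Q$.

A basic problem is to decide how far the first few Hilbert coefficients control the Rees algebra $A[It]$ and the associated graded ring $G_I(A)$. Their control of the depth is poor once $d \geq 3$. For instance $G_{I^n}(A)$ may have depth one for all large $n$ although $e_2(I) = 0$, and in this situation Puthenpurakal \cite{Pu} studied Bockstein cohomology in place of local cohomology. The reduction number, which bounds the degrees of the generators of $A[It]$ over $A[Qt]$, is expected to behave better. Set
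\[
\rho = e_1(I) - e_0(I) + \ell(A/I).
\]
Northcott \cite{N} showed that $\rho \geq 0$. By Huneke \cite{Hu} and Ooishi \cite{O}, $\rho = 0$ if and only if $I^2 = QI$. For $d \leq 2$, Rossi \cite[Corollary 1.5]{R} proved that
\[
r_Q(I) \leq \rho + 1.
\]
\emph{Rossi's conjecture} asserts this inequality in all dimensions. It holds if $\rho = 1$, see \cite{GNO}, and if $\depth G_I(A) \geq d - 2$, see \cite[Theorem 4.3]{RV}. Partial results in dimension three can be found in \cite{MS} and \cite{SY}.

Recently Kumashiro \cite[Theorem 3.4]{K} proved the conjecture for rings containing a field of characteristic zero or of characteristic $p > \rho$. Using the Cayley-Hamilton theorem he showed that $a^\rho I^2 \subseteq QI^{\rho+1}$ for all $a \in I$, whatever the characteristic of the field; see \cite[Proposition 3.2]{K}. When $\rho!$ is a unit the powers $a^\rho$ generate $I^\rho$, and the conjecture follows. In small characteristic this last step breaks down. If $q$ is a power of $p$ then every linear form in $k[Y_1,\ldots,Y_c]/(Y_1^q,\ldots,Y_c^q)$ has vanishing $q$'th power, while the ring is non-zero in degree $c(q-1)$. The present paper deals with small characteristics. In all our results $A$ contains a field, which is arbitrary.

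In Theorem \ref{two} we show that
\[
(a,b)^\rho I^2 \subseteq QI^{\rho+1} \quad \text{for all} \ a, b \in I
\]
and every minimal reduction $Q$. As a consequence Rossi's conjecture holds if $I$ has at most $d+2$ generators, and also if $\rho \leq 2p-2$.

Our main application is Theorem \ref{four}: \emph{if $d \leq 4$ then $r(I) \leq \rho + 1$.} In small characteristic this was open already for $d = 3$.

Ghezzi, Goto, Hong and Vasconcelos \cite{GGHV} asked whether Rossi's bound extends to all dimensions if one allows a correction term depending on the dimension. In Theorem \ref{all} we answer this for rings containing a field, by proving that $r(I) \leq \rho + d(d+11)/2$. We also show that for $d \leq 15$ no correction is needed once $\rho$ is large. We do not settle the whole conjecture; the cases which remain are listed in Remark \ref{open}.

The proof of Theorem \ref{two} starts from Kumashiro's construction of an endomorphism of the Sally module. The use of the Cayley-Hamilton theorem to bound reduction numbers goes back to Vasconcelos \cite{V2}. We add two steps. First we move the reduction $Q$ in the direction of $b$. The $j$'th coefficient of the characteristic polynomial then appears in front of $a^{\rho-j}b^j$, and it takes over the role of the binomial coefficient $\binom{\rho}{j}$. Second, we force this coefficient to be non-zero by a perturbation of rank one, an idea borrowed from pole assignment in linear control theory \cite{W}. Products of more than two different elements are handled by counting standard monomials of a generic initial ideal. This count is in the spirit of the proof by Hoa and Trung \cite{HT} of the Eakin-Sathaye theorem.

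The paper is organized as follows. Section one fixes notation and makes two standard reductions. In section two we deform the Sally module, and in section three we study characteristic polynomials on the deformed module. Section four contains the proof of Theorem \ref{two}. The count of standard monomials is set up in section five and is applied in the last two sections.

\section{Preliminaries}
From now on $(A,\m)$ is a \CM\ local ring of dimension $d \geq 1$ which contains a field, and its residue field $k$ is infinite. We fix an $\m$-primary ideal $I$ and define $\rho$ as in the introduction. The minimal reductions of $I$ are precisely the reductions generated by $d$ elements. Such generators form part of a minimal generating set of $I$.

\begin{s}\label{fiber}
\emph{The fiber cone.} Let $F = \bigoplus_{n \geq 0} I^n/\m I^n$. If $Q$ is generated by $d$ elements of $I$, we write $QF$ for the ideal generated by their images in $F_1$. By Nakayama's lemma, for $n \geq 1$,
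\[
I^n = QI^{n-1} \iff (F/QF)_n = 0.
\]
In particular $r(I)$ depends only on $F$. Completion changes neither $F$ nor $\rho$, and inclusions of ideals can be checked after completion. So \emph{we may and will assume that $A$ is complete}. We fix a coefficient field $k \subseteq A$.
\end{s}

\begin{s}\label{variable}
\emph{Adjoining a variable.} Let $A' = A[[X]]$ and $I' = (I,X)$. Then $G_{I'}(A') = G_I(A)[X]$, so $I$ and $I'$ have the same value of $\rho$. The fiber cone of $I'$ is $F[X]$. If $d+1$ linear forms generate an ideal of finite colength in $F[X]$ then one of them involves $X$. Eliminating $X$, we see that the quotient is a quotient of $F$ by $d$ linear forms. Thus $r(I) \leq r(I')$.
\end{s}

\begin{s}\label{sally}
\emph{The Sally module.} Let $Q$ be a minimal reduction of $I$. The Sally module, introduced in \cite{V1}, is $S = \bigoplus_{n \geq 0} I^{n+1}/Q^nI$. As $Q$ is generated by a regular sequence,
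\[
\ell(A/Q^nI) = e_0(I)\binom{n+d-1}{d} + \ell(A/I)\binom{n+d-1}{d-1}.
\]
Subtracting $\ell(A/I^{n+1})$ we get, for $n \gg 0$,
\[
\ell(S_n) = \rho\binom{n+d-1}{d-1} + (\text{terms of degree less than} \ d-1).
\]
\end{s}

\section{A deformation of the Sally module}
In this section and the next we fix a minimal reduction $Q = (x_1,\ldots,x_d)$ of $I$ and elements $a,b \in I$. We carry out the construction of \cite[Section 2]{K} for a family of reductions.

\begin{s}\label{setup}
Let $D = k[[u_1,\ldots,u_d]]$, with maximal ideal $\n$, and let $B = A[[u_1,\ldots,u_d]]$. Set
\[
\wt{x}_i = x_i + u_i b, \qquad J = (\wt{x}_1,\ldots,\wt{x}_d)B, \qquad K = IB.
\]
The elements $\wt{x}_1,\ldots,\wt{x}_d,u_1,\ldots,u_d$ generate $QB + \n B$. So they form a system of parameters, and hence a regular sequence, in the \CM\ ring $B$. As $D$ is complete and $B/(J + \n B) = A/Q$ has finite length, $B/J$ is a finite $D$-module. It is free, because $u_1,\ldots,u_d$ is a regular sequence on it. The $D$-modules $B/K^n = (A/I^n)\otimes_k D$ are also finite and free.

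If $I^{r+1} = QI^r$ then $K^{r+1} \subseteq JK^r + \n K^{r+1}$. So $K^{r+1} = JK^r$ by Nakayama's lemma.
\end{s}

\begin{s}
Let $P = D[X_1,\ldots,X_d]$, graded by $\deg X_i = 1$ and $P_0 = D$. We make $B[t]$ a graded $P$-module by letting $X_i$ act as $\wt{x}_i t$. It has graded submodules
\[
M = \bigoplus_{n \geq 0} J^nKt^n \ \subseteq \ N = \bigoplus_{n \geq 0} K^{n+1}t^n.
\]
Set $L = B[t]/M$ and $\Sc = N/M$, and let $\pi \colon B[t] \rt L$ be the projection.
\end{s}

\begin{proposition}\label{free}
With the notation above:
\begin{enumerate}[\rm (1)]
\item
$L$ is a free $P$-module, with a homogeneous basis in non-negative degrees.
\item
$\Sc_n$ is a direct summand of the $D$-module $L_n$, and it is free of rank $\ell(S_n)$.
\item
$\Sc$ is a finitely generated torsion-free $P$-module of rank $\rho$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Put $J^i = B$ for $i \leq 0$. For $j \geq 0$ consider the submodule $L^{(j)} = \bigoplus_{n \geq 0} J^{n-j}/J^nK$ of $L$. These form an increasing chain with union $L$. Since $J$ is generated by a regular sequence,
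\[
L^{(0)} \cong (B/K)[X_1,\ldots,X_d], \qquad L^{(j)}/L^{(j-1)} \cong (B/J)[X_1,\ldots,X_d](-j) \quad (j \geq 1).
\]
By \ref{setup} these are free graded $P$-modules. So $L$ is isomorphic to their direct sum.

(2) The exact sequence $0 \rt \Sc_n \rt L_n \rt B/K^{n+1} \rt 0$ splits over $D$, as its last term is free. By the proof of (1), $L_n$ is a finite free $D$-module. Also $L_n/\n L_n = A/Q^nI$. So $\Sc_n$ is free of rank $\ell(A/Q^nI) - \ell(A/I^{n+1}) = \ell(S_n)$.

(3) Each $\Sc_n$ is finite over $D$, and $\Sc_{n+1} = P_1\Sc_n$ for $n \gg 0$ by \ref{setup}. So $\Sc$ is finitely generated. It is torsion-free by (1). After tensoring with the fraction field of $D$, it becomes a graded module over a polynomial ring in $d$ variables over a field, with Hilbert function $\ell(S_n)$. By \ref{sally} its rank is $\rho$.
\end{proof}

The following estimate also follows from \cite[Proposition 2.8]{K}.

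\begin{corollary}\label{length}
For all $n \geq 1$ we have $\ell(I^n/Q^{n-1}I) \leq \rho\binom{n+d-2}{d-1}$.
\end{corollary}
\begin{proof}
As $\Sc \subseteq L$ has rank $\rho$, its projection to $\rho$ suitably chosen coordinates of $L$ is injective. So $\Sc$ embeds in a graded module $\bigoplus_{i=1}^{\rho}P(-n_i)$ with all $n_i \geq 0$. Now compare ranks over $D$ in degree $n-1$.
\end{proof}

\section{Characteristic polynomials}
We keep the notation of section two and assume that $\rho \geq 1$.

\begin{s}\label{sections}
By a \emph{section} we mean a $P$-linear map $\sigma \colon \Sc \rt N$ of degree zero such that $\pi\sigma$ is the identity. Sections exist: by \ref{free}(1) the map $\pi \colon B[t] \rt L$ has a graded splitting, and any splitting takes $\Sc$ into $\pi^{-1}(\Sc) = N$.

Following \cite[Lemma 3.1]{K}, we attach to a section $\sigma$ the $P$-linear map of degree one
\[
\delta \colon \Sc \rt \Sc, \qquad \delta(z) = \pi\left(at\cdot\sigma(z)\right).
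\]
Extend $\delta$ to the $\rho$-dimensional vector space $\Sc\otimes_P \operatorname{Frac}(P)$ and write
\[
\det(Z - \delta) = \sum_{i=0}^{\rho} c_iZ^{\rho-i}, \qquad c_0 = 1.
\]
We call $c_0,\ldots,c_\rho$ the \emph{coefficients of $\sigma$}.

Since $\Sc$ is finitely generated, the eigenvalues of $\delta$ are integral over $P$. As $P$ is normal we get $c_i \in P$. Choose a basis of the vector space consisting of homogeneous elements of $\Sc$, of degrees $n_1,\ldots,n_\rho$. The $(i,j)$ entry of the matrix of $\delta$ is then a homogeneous fraction of degree $n_j + 1 - n_i$. It follows that $c_i \in P_i$. Finally $\Sc$ is torsion-free, so the Cayley-Hamilton theorem gives $\sum_i c_i\delta^{\rho-i} = 0$ on $\Sc$.
\end{s}

We write $c_i(\wt{x}) \in B$ and $c_i(u) \in D$ for the results of substituting $X_l = \wt{x}_l$ and $X_l = u_l$, respectively, in $c_i$. We need the Cayley-Hamilton relation together with the shape of its error term.

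\begin{proposition}\label{relation}
Let $\sigma$ be a section, let $w \in I^2$ and set $z = \pi(wt) \in \Sc_1$. Then
\begin{equation}\label{iterate}
a^jwt^{j+1} - \sigma(\delta^jz) \in \sum_{i=1}^{j+1}(at)^{j+1-i}M_i \quad \text{for all} \ j \geq 0,
\end{equation}
and
\begin{equation}\label{CH}
\sum_{i=0}^{\rho} c_i(\wt{x})\,a^{\rho-i}w \ \in \ \sum_{i=1}^{\rho+1} a^{\rho+1-i}J^iK.
\end{equation}
\end{proposition}
\begin{proof}
We have $wt - \sigma(z) \in M_1$, which is (\ref{iterate}) for $j = 0$. By the definition of $\delta$,
\[
at\cdot\sigma(\delta^jz) - \sigma(\delta^{j+1}z) \in M_{j+2}.
\]
So (\ref{iterate}) follows by induction on $j$.

Now multiply (\ref{iterate}) by $c_{\rho-j}$ and sum over $j = 0,\ldots,\rho$. The terms involving $\sigma$ add up to $\sigma(\sum_j c_{\rho-j}\delta^jz) = 0$. Since $c_{\rho-j}M_i \subseteq M_{i+\rho-j}$, the right hand sides lie in $\sum_{i=1}^{\rho+1}(at)^{\rho+1-i}M_i$. Taking the coefficient of $t^{\rho+1}$ gives (\ref{CH}).
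\end{proof}

For a given section the coefficients $c_1,\ldots,c_\rho$ may all be zero. The next result shows that a better section can be chosen.

\begin{proposition}\label{pole}
Let $1 \leq j \leq \rho$ and suppose $a^jI \nsubseteq QI^j$. Then there is a section whose $j$'th coefficient is not in $\n P$.
\end{proposition}
\begin{proof}
Choose $f \in I$ with $a^jf \notin QI^j$, and set $z = \pi(aft) \in \Sc_1$. Start with any section $\sigma$, with endomorphism $\delta$ and coefficients $c_i$. Put
\[
v = \delta^{j-1}z + c_1\delta^{j-2}z + \cdots + c_{j-1}z \in \Sc_j.
\]
Setting $u_1 = \cdots = u_d = 0$ defines a map
\[
\Sc_j = K^{j+1}/J^jK \rt I^{j+1}/QI^j,
\]
which vanishes on $\n\Sc_j$ and on $P_1\Sc_{j-1}$. By (\ref{iterate}) it sends $\delta^{j-1}z$, and so also $v$, to the class of $a^jf$. This class is non-zero. Thus $v \notin \n\Sc_j$. By \ref{free}(2) it follows that $v \notin \n L$.

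Therefore some coordinate function $L \rt P(-e)$, where $e \geq 0$, takes $v$ to an element outside the prime ideal $\n P$. Multiply this function by $X_1^e$ and restrict it to $\Sc$. We obtain a $P$-linear map $\phi \colon \Sc \rt P$ of degree zero with $\phi(v) \notin \n P$.

Note that $f \in K = M_0$. So $\sigma'(y) = \sigma(y) + \phi(y)\cdot f$ defines a second section. Its endomorphism is $\delta'(y) = \delta(y) + \phi(y)z$. This differs from $\delta$ by a map of rank one, and so
\[
\det(Z - \delta') = \det(Z - \delta) - \phi\left(\adj(Z - \delta)\,z\right).
\]
The adjugate is given by
\[
\adj(Z - \delta) = \sum_{i=1}^{\rho}\left(\delta^{i-1} + c_1\delta^{i-2} + \cdots + c_{i-1}\right)Z^{\rho-i}.
\]
Hence the $j$'th coefficient of $\sigma'$ is $c_j - \phi(v)$. As $\phi(v) \notin \n P$, at least one of $\sigma$ and $\sigma'$ has the required property.
\end{proof}

\section{The inclusion $(a,b)^\rho I^2 \subseteq QI^{\rho+1}$}
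We can now prove the result on which the rest of the paper depends.

\begin{theorem}\label{two}
Let $(A,\m)$ be a \CM\ local ring of positive dimension which contains a field and has infinite residue field. Let $I$ be an $\m$-primary ideal and let $Q$ be any minimal reduction of $I$. Then
\[
(a,b)^\rho I^2 \subseteq QI^{\rho+1} \quad \text{for all} \ a,b \in I.
\]
\end{theorem}
\begin{proof}
If $\rho = 0$ then $I^2 = QI$ by \ref{length}. So assume $\rho \geq 1$. If $a^jI \subseteq QI^j$ for some $j$ then the same holds for all larger $j$, and likewise for $b$. So, after interchanging $a$ and $b$ if necessary, we may assume that for all $j \geq 1$
\begin{equation*}
a^jI \subseteq QI^j \implies b^jI \subseteq QI^j. \tag{$\dagger$}
\end{equation*}
We use the notation of the previous two sections.

Let $V = I^{\rho+2}/QI^{\rho+1}$. For $0 \leq j \leq \rho$ let $V_j$ be the image of $a^{\rho-j}b^jI^2$ in $V$. We have to show that every $V_j$ is zero. Note that
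\[
K^{\rho+2}/QK^{\rho+1} = V\otimes_k D.
\]
For $y \in K^{\rho+1}$, the elements $\wt{x}_ly$ and $u_lby$ have the same image in this module. So for $w \in I^2$ the image of $c_i(\wt{x})a^{\rho-i}w$ is $[a^{\rho-i}b^iw]\otimes c_i(u)$, and $c_i(u) \in \n^i$. Similarly, for $1 \leq i \leq \rho+1$ the image of $a^{\rho+1-i}J^iK$ is contained in $V_{i-1}\otimes\n^i$, because
\[
a^{\rho+1-i}b^iI \subseteq a^{\rho-(i-1)}b^{i-1}I^2.
\]
Thus (\ref{CH}) yields, for every section and every $w \in I^2$,
\begin{equation}\label{reduced}
\sum_{i=0}^{\rho}[a^{\rho-i}b^iw]\otimes c_i(u) \ \in \ \sum_{i=1}^{\rho+1}V_{i-1}\otimes\n^i.
\end{equation}

We prove that $V_j = 0$ by induction on $j$. Let $0 \leq j \leq \rho$ and assume that $V_i = 0$ for all $i < j$. Then (\ref{reduced}) gives
\[
[a^{\rho-j}b^jw]\otimes c_j(u) \in V\otimes\n^{j+1} \quad \text{for all} \ w \in I^2.
\]
So $V_j = 0$ as soon as there is a section with $c_j(u) \notin \n^{j+1}$. For $j = 0$ every section has this property, since $c_0 = 1$. Now let $j \geq 1$.

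\textit{Case 1}: $a^jI \nsubseteq QI^j$. \\
By \ref{pole} there is a section with $c_j \notin \n P$. The reduction of $c_j$ modulo $\n$ is a non-zero form of degree $j$ over $k$. Its value at $u_1,\ldots,u_d$ is congruent to $c_j(u)$ modulo $\n^{j+1}$. So $c_j(u) \notin \n^{j+1}$, and $V_j = 0$.

\textit{Case 2}: $a^jI \subseteq QI^j$. \\
By $(\dagger)$ we have $b^jI \subseteq QI^j$. Multiplying by $a^{\rho-j}I$ we get $V_j = 0$.
\end{proof}

\begin{corollary}\label{cor}
With the hypotheses of Theorem \ref{two}, set $d = \dim A$. Then $r_Q(I) \leq \rho+1$ in each of the following cases.
\begin{enumerate}[\rm (1)]
\item
$I$ is generated by at most $d+2$ elements.
\item
$A$ has characteristic $p > 0$ and $\rho \leq 2p-2$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) We can write $I = Q + (a,b)$. Then $I^{\rho+2} = QI^{\rho+1} + (a,b)^\rho I^2$.

(2) Write $\rho = i + j$ with $0 \leq i,j < p$. As $i!$ and $j!$ are units, $I^i$ and $I^j$ are generated by $i$'th and $j$'th powers of elements of $I$. So $I^\rho$ is generated by the products $a^ib^j$ with $a,b \in I$.
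\end{proof}

\section{Standard monomials of the fiber cone}
In this section we choose a general minimal reduction $Q$. We show that if $r_Q(I) \geq \rho+2$ then the Sally module contains many independent monomials.

\begin{s}\label{gin}
Write $F = R/\fa$, where $R$ is a polynomial ring over $k$ in $\dim_k F_1$ variables. We call $d$ of the variables $X_1,\ldots,X_d$ and refer to the others as the \emph{$Y$-variables}. Order the monomials first by total degree, then by their degree in the $Y$-variables, and then lexicographically. In particular every $Y$-variable is larger than every $X_l$.

After a general linear change of coordinates, $X_1,\ldots,X_d$ is a system of parameters of $F$ and $\ini(\fa)$ is the generic initial ideal of $\fa$. Let $Q$ be the minimal reduction generated by lifts of $X_1,\ldots,X_d$ to $I$. By the theorem of Galligo and Bayer-Stillman, which holds over any infinite field, $\ini(\fa)$ is Borel-fixed; see \cite[Theorem 15.20]{E}. That is, it is preserved by every substitution which adds to each variable a linear combination of larger variables. A monomial is \emph{standard} if it is not in $\ini(\fa)$. Divisors of standard monomials are standard.

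By a \emph{specialization} of a monomial $g$ we mean a monomial $g'$ obtained from $g$ by substituting a $Y$-variable $Y_{i(l)}$ for each $X_l$. The substitution $X_l \mapsto X_l + Y_{i(l)}$ takes $g$ to a polynomial in which $g'$ occurs with coefficient $1$. So, in any characteristic, \emph{a monomial which has a standard specialization is standard}.
\end{s}

\begin{proposition}\label{standard}
With the notation of \ref{gin}:
\begin{enumerate}[\rm (1)]
\item
For $n \geq 2$ there are at most $\rho\binom{n+d-2}{d-1}$ standard monomials of degree $n$ whose degree in the $Y$-variables is at least two.
\item
If $\rho + 2 \leq n \leq r_Q(I)$ then there is a standard monomial of degree $n$ in the $Y$-variables alone. The sum of any two of its exponents is at most $\rho - 1$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The space $Q^{n-1}F_1$ is spanned by the monomials of degree $n$ and $Y$-degree at most one. Suppose a non-trivial linear combination of the monomials in question were congruent modulo $\fa$ to a combination of these. The difference would be an element of $\fa$ with a standard initial monomial, which is impossible. So the monomials in question are linearly independent in $F_n/Q^{n-1}F_1$. This is a quotient of $I^n/Q^{n-1}I$, and \ref{length} applies.

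(2) The standard monomials of degree $n$ span $(F/QF)_n$, which is non-zero. So one of them, say $g$, involves no $X_l$ and has non-zero image in $F/QF$. Suppose $g$ had a divisor of degree $\rho$ involving at most two variables. Then $g$ would be the image of an element of $(a,b)^\rho I^{n-\rho}$ for some $a,b \in I$. By Theorem \ref{two} this ideal is contained in $QI^{n-1}$, a contradiction.
\end{proof}

\begin{s}\label{shape}
Suppose $\rho + 2 \leq n \leq r_Q(I)$, and take a monomial as in \ref{standard}(2). Name the variables which occur in it so that it reads
\[
Y_0^{\alpha}Y_1^{\alpha_1}\cdots Y_m^{\alpha_m}, \qquad \alpha \geq \alpha_1 \geq \cdots \geq \alpha_m \geq 1.
\]
(The numbering need not agree with the monomial order.) Set
\[
\beta = \alpha_1 + \cdots + \alpha_m \quad \text{and} \quad \tau = \beta - \alpha_1.
\]
Then $n = \alpha + \beta$, and by \ref{standard}(2)
\begin{equation}\label{tau}
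\tau \geq n - \rho + 1 \geq 3.
\end{equation}
In particular $m \geq 2$. Let $h_j$ be the number of monomials of degree $j$ which divide $Y_1^{\alpha_1}\cdots Y_m^{\alpha_m}$.

Let $g$ be such a divisor, of degree $j$ with $2 \leq j \leq \alpha+2$. Let $f$ be any monomial of degree $\alpha+2-j$ in $Y_0,X_1,\ldots,X_d$. Substituting $Y_0$ for every $X_l$ shows that $gf$ is standard. These products are distinct, of degree $\alpha+2$ and of $Y$-degree at least two. So \ref{standard}(1) gives
\begin{equation}\label{count}
\sum_{j=2}^{\alpha+2}h_j\binom{\alpha+d+2-j}{d} \leq \rho\binom{\alpha+d}{d-1}.
\end{equation}
\end{s}

\section{$\dim A \leq 4$}
Our aim in this section is the following result.

\begin{theorem}\label{four}
Let $(A,\m)$ be a \CM\ local ring which contains a field and has infinite residue field. Assume $1 \leq \dim A \leq 4$. Then for every $\m$-primary ideal $I$,
\[
r(I) \leq e_1(I) - e_0(I) + \ell(A/I) + 1.
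\]
\end{theorem}
\begin{proof}
By \ref{variable} we may assume $d = 4$. Choose $Q$ as in \ref{gin} and suppose that $r_Q(I) \geq \rho+2$. We apply \ref{shape} with $n = \rho+2$, so that $\rho = \alpha+\beta-2$. Set $T = \binom{\alpha+4}{3}$ and
\[
w_j = \frac{1}{T}\binom{\alpha+6-j}{4} \quad \text{for} \ 2 \leq j \leq \alpha+2, \qquad w_j = 0 \quad \text{for} \ j > \alpha+2.
\]
The sequence $w_j$ is non-increasing, and
\[
w_2 = \frac{\alpha+1}{4}, \qquad w_3 = \frac{\alpha(\alpha+1)}{4(\alpha+4)}, \qquad w_4 = \frac{(\alpha-1)\alpha(\alpha+1)}{4(\alpha+3)(\alpha+4)}.
\]
Inequality (\ref{count}) says that $\sum_{j \geq 2}h_jw_j \leq \alpha+\beta-2$. Subtracting $4w_2 = \alpha+1$ we get
\begin{equation}\label{short}
(h_2 - 4)w_2 + h_3w_3 + h_4w_4 \leq \beta - 3.
\end{equation}
If $\alpha \geq 2$ we put $\epsilon = \alpha - 2$. Then
\begin{equation}\label{linear}
w_2 = \frac{3}{4} + \frac{\epsilon}{4}, \qquad w_3 \geq \frac{1}{4} + \frac{\epsilon}{6}, \qquad w_4 > \frac{\epsilon}{8}.
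\end{equation}
Indeed, after clearing denominators the two inequalities become $(\alpha-2)^2 \geq 0$ and $\alpha^3 - 5\alpha^2 + 24 > 0$. We will also use that $\binom{m}{2} - 4 \geq 2(m-3)$ for $m \geq 4$.

\textit{Case 1}: $\alpha = 1$. \\
Here $\beta = m = \tau + 1 \geq 4$, $h_2 = \binom{m}{2}$ and $w_2 = 1/2$. So $(h_2-4)w_2 \geq \beta - 3$. As $h_3w_3 > 0$, this contradicts (\ref{short}).

\textit{Case 2}: $\alpha \geq 2$ and $m \geq 3$. \\
For $e = 2,3$ let $m_e$ be the number of $i \in \{1,\ldots,m\}$ with $\alpha_i \geq e$. Then $m_3 \leq m_2$ and
\[
\beta \leq m + m_2 + m_3\epsilon, \qquad h_2 = \binom{m}{2} + m_2, \qquad h_3 = \binom{m}{3} + (m-1)m_2 + m_3.
\]
If $m = 3$ then $\alpha_2 + \alpha_3 = \tau \geq 3$, and so $m_2 \geq 2$. We also have $h_4 \geq 2m_3+1$. To see this, count the divisors of the form $Y_i^3Y_l$ with $i \neq l$, together with $Y_1^2Y_2^2$ if $m = 3$ and $Y_1Y_2Y_3Y_4$ if $m \geq 4$.

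We claim that
\[
\frac{3(h_2-4)}{4} + \frac{h_3}{4} \geq m + m_2 - 3.
\]
For $m = 3$ the left side is at least $(5m_2 - 2)/4$, which is at least $m_2$. For $m \geq 4$ the claim follows from $h_2 - 4 \geq 2(m-3) + m_2$ and $h_3 \geq 3m_2$. Furthermore
\[
\frac{h_2-4}{4} + \frac{h_3}{6} + \frac{h_4}{8} \geq \frac{m_3-1}{4} + \frac{3m_3+1}{6} + \frac{2m_3+1}{8} > m_3.
\]
By (\ref{linear}) the left side of (\ref{short}) is therefore strictly larger than $m + m_2 - 3 + m_3\epsilon$. This number is at least $\beta - 3$, a contradiction.

\textit{Case 3}: $m = 2$. \\
Now $3 \leq \alpha_2 \leq \alpha_1 \leq \alpha$, and so $6 \leq \beta \leq 2\alpha$. We need some more standard monomials. Let $f$ be a monomial of degree $\alpha$ in $Y_0,X_1,\ldots,X_4$ in which some $X_l$ has exponent $1$, $2$ or $3$. Then $Y_0Y_1f$ is standard: substitute $Y_2$ for this $X_l$ and $Y_0$ for the other three. In the same way $Y_0Y_2f$ is standard. These monomials have degree $\alpha+2$ and $Y$-degree at least two. They were not counted in (\ref{count}), since their degree in $Y_1,Y_2$ is one.

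Let $E(\alpha)$ be the number of such $f$. This is a non-decreasing function of $\alpha$. For $3 \leq \alpha \leq 7$ the only monomials of degree $\alpha$ which are excluded are $Y_0^\alpha$ and $Y_0^{\alpha-e}X_l^e$ with $e \geq 4$. So in this range
\[
E(\alpha) = \binom{\alpha+4}{4} - 1 - 4(\alpha-3).
\]
For $0 \leq j \leq \beta$ we have $h_j = 1 + \min\{j,\alpha_2,\beta-j\} \geq 1 + \min\{j,3,\beta-j\}$. Define
\[
\Delta(\alpha,\beta) = T\left(\sum_{j=2}^{\beta}\left(1 + \min\{j,3,\beta-j\}\right)w_j - (\alpha+\beta-2)\right).
\]
Then \ref{standard}(1) gives
\begin{equation}\label{last}
\Delta(\alpha,\beta) + 2E(\alpha) \leq 0.
\end{equation}
For $\beta \geq 6$ the difference
\[
\Delta(\alpha,\beta+1) - \Delta(\alpha,\beta) = T(w_{\beta-2} + w_{\beta-1} + w_\beta + w_{\beta+1} - 1)
\]
is non-increasing in $\beta$. So $\Delta(\alpha,\beta) \geq \min\{\Delta(\alpha,6),\Delta(\alpha,2\alpha)\}$. By (\ref{linear}),
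\[
\frac{\Delta(\alpha,6)}{T} \geq 3w_2 + 4w_3 + 3w_4 - (\epsilon+6) > \frac{19\epsilon - 66}{24},
\]
which is positive for $\alpha \geq 6$. For $\alpha \geq 5$ we have
\[
\Delta(\alpha,2\alpha) = 3\binom{\alpha+4}{4} + 4\binom{\alpha+4}{5} - (3\alpha-2)T = \frac{4\alpha^2 - 41\alpha + 55}{20}\,T,
\]
which is positive for $\alpha \geq 9$. The remaining values are as follows.
\[
\begin{array}{c|cccccc}
\alpha & 3 & 4 & 5 & 6 & 7 & 8 \\ \hline
\Delta(\alpha,6) & -63 & -42 & 42 & >0 & >0 & >0 \\
\Delta(\alpha,2\alpha) & -63 & -127 & -210 & -282 & -297 & -187 \\
2E(\alpha) & 68 & 130 & 234 & 394 & \geq 394 & \geq 394
\end{array}
\]
So $\Delta(\alpha,\beta) + 2E(\alpha) > 0$ for every $\alpha \geq 3$. This contradicts (\ref{last}).

Each case leads to a contradiction. Thus $r(I) \leq r_Q(I) \leq \rho+1$.
\end{proof}

\section{Arbitrary dimension}
In any dimension Rossi's bound holds up to an additive constant.

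\begin{theorem}\label{all}
Let $(A,\m)$ be a \CM\ local ring of dimension $d \geq 1$ which contains a field and has infinite residue field. Then for every $\m$-primary ideal $I$,
\[
r(I) \leq e_1(I) - e_0(I) + \ell(A/I) + \frac{d(d+11)}{2}.
\]
\end{theorem}

The proof rests on the following estimate.

\begin{proposition}\label{tail}
In the situation of \ref{shape} we have $\tau < \binom{d+2}{2} + 4d$.
\end{proposition}
\begin{proof}
Set $\psi(e) = \binom{\alpha+d-e}{d}$ for $0 \leq e \leq \alpha$ and $\psi(e) = 0$ for $e > \alpha$. Counting the monomials of degree $\alpha$ in $d+3$ variables gives
\[
\sum_{e=0}^{\alpha}\sum_{e'=0}^{\alpha}\psi(e+e') = \binom{\alpha+d+2}{d+2}.
\]
Let $1 \leq i < l \leq m$. The divisors of $Y_1^{\alpha_1}\cdots Y_m^{\alpha_m}$ which involve exactly $Y_i$ and $Y_l$ contribute
\[
\sum_{e=0}^{\alpha_i-1}\sum_{e'=0}^{\alpha_l-1}\psi(e+e') \geq \frac{\alpha_i\alpha_l}{(\alpha+1)^2}\binom{\alpha+d+2}{d+2}
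\]
to the left side of (\ref{count}). The inequality holds because $\psi$ is non-increasing, so that shortening either range of summation does not decrease the average of the terms. Next,
\[
\sum_{i<l}\alpha_i\alpha_l = \frac{1}{2}\sum_{i=1}^{m}\alpha_i(\beta - \alpha_i) \geq \frac{\beta\tau}{2}.
\]
We also have $\rho < n = \alpha+\beta$ and
\[
\binom{\alpha+d+2}{d+2} = \frac{(\alpha+1)(\alpha+d+1)(\alpha+d+2)}{d(d+1)(d+2)}\binom{\alpha+d}{d-1}.
\]
Put $C = \binom{d+2}{2}$, so that $2d(d+1)(d+2) = 4dC$. Then (\ref{count}) yields
\[
\beta\tau < 4dC\,\frac{(\alpha+\beta)(\alpha+1)}{(\alpha+d+1)^2}.
\]
The denominator is at least $\alpha(\alpha+1)$, and it is also at least $4d(\alpha+1)$. So
\[
\beta\tau < 4dC + \beta C.
\]
If $\tau \leq C$ there is nothing to prove. Otherwise $\beta > C$, and dividing by $\beta$ gives $\tau < 4d + C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
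Choose $Q$ as in \ref{gin}. We may assume $r_Q(I) \geq \rho+2$. Apply \ref{shape} with $n = r_Q(I)$. By (\ref{tau}) and \ref{tail},
\[
r_Q(I) \leq \rho - 1 + \tau < \rho - 1 + \binom{d+2}{2} + 4d = \rho + \frac{d(d+11)}{2}. \qedhere
\]
\end{proof}

In moderate dimension the correction term disappears for large $\rho$.

\begin{theorem}\label{large}
There is an absolute constant $\rho_0$ with the following property. If $A$ and $I$ are as in Theorem \ref{all}, with $d \leq 15$ and $\rho \geq \rho_0$, then $r(I) \leq \rho+1$.
\end{theorem}
\begin{proof}
Suppose not. Then for some fixed $d \leq 15$ there is a sequence of pairs $(A,I)$ with $r(I) \geq \rho+2$ and $\rho \rt \infty$. Apply \ref{shape} to each of them with $n = \rho+2$. We have $\rho+2 = \alpha + \alpha_1 + \tau$, and $\tau$ is bounded by \ref{tail}. So $\alpha \rt \infty$ and $\limsup \rho/\alpha \leq 2$.

Let $g$ be a divisor of $Y_1^{\alpha_1}\cdots Y_m^{\alpha_m}$ of degree $j \leq 11$. Let $f$ be a monomial of degree $\alpha-2-j$ in $Y_0,X_1,\ldots,X_d$. By \ref{gin} the monomial $gY_0^2f$ is standard. It has degree $\alpha$ and $Y$-degree at least two. For each $g$ there are asymptotically $\alpha^d/d!$ choices of $f$. If there are always at least $H$ choices of $g$, then \ref{standard}(1) in degree $\alpha$ gives
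\[
H \leq d\cdot\limsup \rho/\alpha.
\]
After passing to a subsequence we are in one of two cases.

\textit{Case 1}: $\alpha_1 \leq 7$ throughout. \\
Then $\rho/\alpha \rt 1$. As $\tau \geq 3$, one of $Y_1^3Y_2^3$, $Y_1^2Y_2^2Y_3$ and $Y_1Y_2Y_3Y_4$ divides $Y_1^{\alpha_1}\cdots Y_m^{\alpha_m}$. So we may take $H = 16$. This gives $d \geq 16$, a contradiction.

\textit{Case 2}: $\alpha_1 \geq 8$ throughout. \\
Then $Y_1^{\alpha_1}\cdots Y_m^{\alpha_m}$ is divisible by the product of $Y_1^8$ and a cubic monomial in the other variables. So we may take $H = 36$. This gives $d \geq 18$, again a contradiction.
\end{proof}

\begin{remark}\label{open}
For rings of characteristic $p$ and dimension at most $15$, Corollary \ref{cor} and Theorem \ref{large} leave only finitely many pairs $(p,\rho)$ for which $r(I) \leq \rho+1$ could fail. The following cases of Rossi's conjecture are not settled by our results.
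\begin{enumerate}[\rm (1)]
\item
The exact bound $r(I) \leq \rho+1$ in characteristic $p$, when $d \geq 5$, $\rho \geq 2p-1$ and $I$ needs at least $d+3$ generators, outside the range of Theorem \ref{large}.
\item
The bound for every minimal reduction in characteristic $p$, when $d \geq 3$, outside the cases of Corollary \ref{cor}. The count in section five requires $Q$ to be general.
\item
Rings which do not contain a field. The sections of \ref{sections} are constructed using a coefficient field.
\end{enumerate}
\end{remark}

\end{document}
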